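\documentclass[12pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rkintro}{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\renewcommand{\phi}{\varphi}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Des}{Des}
\numberwithin{equation}{section}

\begin{document}

\title{RGD-systems of large type and amalgams of root groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
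For an RGD-system in which no two simple reflections commute, we give a necessary and sufficient condition, checked in residues of rank $2$, for a subgroup generated by groups $U_w$ to be the natural amalgam. The rank and the root groups are arbitrary. In type $(4,4,4)$ over $\FF_2$ we find a presentation of every such subgroup; a tree product theorem of Bischof is one instance. We also prove that Weyl-invariant commutator blueprints of any type are faithful.
\end{abstract}

\maketitle

\section{Introduction}

RGD-systems go back to Tits \cite{Ti92}, who used them as an axiomatic framework for Kac--Moody groups. Let $(G,(U_\alpha)_{\alpha\in\Phi})$ be such a system, of type $(W,S)$. For $w\in W$ let $U_w$ be generated by the $U_\alpha$ with $1_W\in\alpha$ and $w\notin\alpha$. Tits showed that the group $U_+$ generated by all positive root groups is the direct limit of the $U_w$ \cite{Ti86}. This does not describe the subgroups
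\[ U_C:=\gen{U_w\mid w\in C}=\gen{U_\alpha\mid \alpha\in\Phi_+,\ C\not\subseteq\alpha},\qquad C\subseteq W, \]
because a relation among their generators may come from relations involving other root groups.

For type $(4,4,4)$ over $\FF_2$, with $S=\{r,s,t\}$, Bischof \cite[Theorem~1]{Bi25a} proved that $U_{\{sr,trt\}}$ is the tree product $U_{sr}\star_{U_s}\gen{U_s,U_t}\star_{U_t}U_{trt}$. In the sequel \cite{Bi25b} he deduced, in the same setting, that the terms of one particular sequence of amalgams exhausting $U_+$ embed in $U_+$. These are the closest results we know of. The related work \cite{CM24, Co26} concerns a different question, namely whether $U_+$ itself is the amalgam of its standard subgroups of rank $2$.

We consider all RGD-systems of \emph{large type}, meaning that the order $m_{st}$ of $st$ satisfies $3\leq m_{st}\leq\infty$ for all $s\neq t\in S$. Write $v\preceq w$ if $v$ is a \emph{prefix} of $w$, i.e.\ if $\ell(v)+\ell(v^{-1}w)=\ell(w)$. A \emph{lower set} is a non-empty set $C\subseteq W$ containing all prefixes of its elements. For each residue $T=w\gen{J}$ of rank $|J|\leq2$ which meets $C$ we put
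\[ V_T:=\gen{U_v\mid v\in T\cap C}, \]
and we let $G_C$ be the direct limit of the groups $V_T$ along their inclusions. The canonical homomorphism $G_C\to G$ has image $U_C$.

A panel $P=\{w,wt\}$ with $w\in C$ and $wt\notin C$ is a \emph{boundary panel}. We say that
\begin{itemize}
\item $C$ is \emph{closed} if $V_R\cap U_{wt}=U_w$ for all such $P$ and all residues $R\supseteq P$ of rank $2$;
\item $P$ is \emph{critical} in $R=w\gen{s,t}$ if $V_R\cap U_{wts}\not\leq U_w$;
\item $P$ is \emph{singular} if it is critical in both $w\gen{s,t}$ and $w\gen{r,t}$ for some distinct $r,s\in S\setminus\{t\}$ with $m_{rs}<\infty$.
\end{itemize}
Closedness is a normalization: unless the octagon of ${}^2F_4(2)$ occurs as a residue, every subset of $W$ lies in a closed set defining the same subgroup (Lemma~\ref{closure}). Our main result is the following (cf.\ Theorems~\ref{sufficient} and~\ref{necessary}).

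\begin{thmintro}\label{A}
Let $(G,(U_\alpha)_{\alpha\in\Phi})$ be an RGD-system of large type and let $C\subseteq W$ be closed. Then $G_C\to G$ is injective if and only if $C$ has no singular panel.
\end{thmintro}

For $C=W$ this is Tits' theorem. In Bischof's setting we can also deal with singular panels, and so we obtain a presentation of $U_Y$ for every subset $Y\subseteq W$ (cf.\ Theorem~\ref{kernel}).

\begin{thmintro}\label{B}
Suppose that the RGD-system is of type $(4,4,4)$ over $\FF_2$ and that $C$ is closed. Then the kernel of $G_C\to G$ is normally generated by explicit elements $(zz')^4$, where $z$ and $z'$ are involutions. There is one such element for each singular panel, and a second one for a singular panel containing $1_W$.
\end{thmintro}

For tree products of the shape considered in \cite{Bi25a} the answer is as follows.

\begin{corintro}\label{C}
Suppose that the RGD-system is of type $(4,4,4)$ over $\FF_2$, and let $s\preceq v$ and $t\preceq w$. The canonical homomorphism
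\[ U_v\star_{U_s}\gen{U_s,U_t}\star_{U_t}U_w\to G \]
is injective if and only if the following hold:
\begin{enumerate}[label=(\alph*)]
\item none of $r$, $st$, $srtr$ is a prefix of $v$;
\item none of $r$, $ts$, $trsr$ is a prefix of $w$;
\item $srs\not\preceq v$ or $trt\not\preceq w$.
\end{enumerate}
\end{corintro}

\begin{rkintro}
The main theorem of \cite{Bi25a} is the case $(v,w)=(sr,trt)$, and the counterexample in Remark~1 of that paper is the case $(srs,trt)$. The corollary applies, for instance, to $v=(srt)^k$ and $w=trt(srt)^l$ for all $k,l\geq1$.
\end{rkintro}

\begin{rkintro}
The assumption on the type cannot be omitted from Theorem~\ref{A}. For $G=\mathrm{SL}_2(\FF_2)^3$ and $C=\gen{r,s}$ the panel $\{1_W,t\}$ is singular, although $G_C=U_{rs}$ embeds in $G$.
\end{rkintro}

\subsection*{Application}

The tree product theorem of \cite{Bi25a} was designed to start an induction, carried out in \cite{Bi25b}, which shows that Weyl-invariant commutator blueprints of type $(4,4,4)$ are faithful. Remark~1 of \cite{Bi25b} asks for other types with this property. The only other case recorded in \cite{Bi24} is the one where all $m_{st}$ are infinite. We show that every type has it (cf.\ Theorem~\ref{faithful}).

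\begin{thmintro}\label{D}
Every Weyl-invariant commutator blueprint, of any type, is faithful. Hence a commutator blueprint comes from an RGD-system over $\FF_2$ if and only if it is Weyl-invariant.
\end{thmintro}

The proof does not depend on Theorem~\ref{A}. It applies the developability theorem for non-positively curved complexes of groups \cite{BH99} to the family $(U_w)_{w\in W}$.

\subsection*{Overview}

Section~\ref{prelim} collects notation and standard facts. In Section~\ref{local} we show that an amalgam acting on a building of large type can fail to embed only in the presence of a specific configuration of short paths in residues of rank $2$. This refines, for such buildings, the local-to-global principle for convexity in systolic complexes \cite{JS06} (see also \cite{PS16}). The device of following the projections of one chamber onto successive residues is taken from \cite{Bi25a}. Theorem~\ref{A} is proved in Section~\ref{large}, Theorem~\ref{B} and Corollary~\ref{C} in Section~\ref{444}, and Theorem~\ref{D} in Section~\ref{blueprints}.

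\section{Preliminaries}\label{prelim}

Our general reference is \cite{AB08}.

\subsection*{Coxeter systems}

Let $(W,S)$ be a Coxeter system of finite rank at least $2$. Roots are half-spaces of $W$. We write $\alpha_s$ for the simple roots and put $\Phi(w):=\{\alpha\in\Phi\mid 1_W\in\alpha,\ w\notin\alpha\}$. For a prenilpotent pair, $(\alpha,\beta)$ is the set of roots $\gamma\neq\alpha,\beta$ with $\alpha\cap\beta\subseteq\gamma$ and $(-\alpha)\cap(-\beta)\subseteq-\gamma$.

If $J\subseteq S$ is spherical, then $r_J$ is the longest element of $\gen{J}$. The shortest element $w_T$ of a residue $T$ of $W$ is a prefix of all elements of $T$. The set of \emph{descents} $\Des(w):=\{s\in S\mid \ell(ws)<\ell(w)\}$ is spherical, and $w$ is the longest element of $w\gen{\Des(w)}$. In large type we thus have $|\Des(w)|\leq2$. Versions of the next lemma for type $(4,4,4)$ are used in \cite[Section~2]{Bi25a}.

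\begin{lemma}\label{descents}
Let $(W,S)$ be of large type and let $w\in W$.
\begin{enumerate}[label=(\alph*)]
\item If $\Des(w)=\{r,s\}$ with $r\neq s$, then $\Des(ws)=\{r\}$.
\item If $s,t\notin\Des(w)$ are distinct and both $ws$ and $wt$ have two descents, then $s$ and $t$ are conjugate in $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We use induction on $\ell(w)$. As $m_{rs}\geq3$, we have $r\in\Des(ws)$ and $s\in\Des(wsr)$. If $ws$ had a second descent $t$, then $t\neq s$, and induction would give $\Des(wsr)=\{t\}$, a contradiction.

(b) By (a) there is $r\in S$ with $\Des(w)=\{r\}$, $\Des(ws)=\{r,s\}$ and $\Des(wt)=\{r,t\}$. Then $\Des(wr)=\{s,t\}$, so $r\notin\Des(wrs)$ by (a). Hence $wrs$ is the shortest and $ws$ the longest element of $w\gen{r,s}$, and $m_{rs}=3$. Likewise $m_{rt}=3$. Thus $s$ and $t$ are both conjugate to $r$.
\end{proof}

\begin{lemma}\label{interval}
Let $J$ be spherical and let $w$ be the shortest element of $T=w\gen{J}$. If $\alpha\in\Phi(w)$ and $\beta\in w\Phi(r_J)$, then $(\alpha,\beta)\subseteq\Phi(w)$.
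\end{lemma}
\begin{proof}
Every $\gamma\in(\alpha,\beta)$ lies in $\Phi(wr_J)=\Phi(w)\cup w\Phi(r_J)$. Since $T\subseteq-\alpha$, we have $T\cap(-\beta)\subseteq T\cap(-\gamma)$. If $\gamma$ were in $w\Phi(r_J)$, both sets would have $|T|/2$ elements, which forces $\gamma=\beta$.
\end{proof}

\subsection*{Buildings}

In a building with Weyl distance $\delta$ we write $\ell(x,y):=\ell(\delta(x,y))$. We denote the $J$-residue of a chamber $x$ by $R_J(x)$ and its $s$-panel by $P_s(x)$. Single chambers count as residues of rank $0$. A chamber $x$ is the projection of $c$ onto $R_J(x)$ if and only if $\Des(\delta(c,x))\cap J=\emptyset$.

We regard a residue of type $\{s,t\}$ as a bipartite graph whose \emph{vertices are its panels} and whose \emph{edges are its chambers}. It has girth $2m_{st}$, and it is a tree if $m_{st}=\infty$.

\begin{lemma}\label{projection}
In a building of large type, let $Z$ be a spherical residue of rank $2$ and let $T\neq Z$ be a residue of rank at most $2$. Then $\proj_ZT$ is contained in a panel of $Z$.
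\end{lemma}
\begin{proof}
Let $J$ and $K$ be the types of $Z$ and $T$, and let $w$ be the shortest element of $\delta(Z,T)$. By \cite[Lemma~5.36]{AB08}, $\proj_ZT$ is a residue of type $J\cap wKw^{-1}$. Suppose that this type is $J$. Then $wr_K=r_Jw$ has length $\ell(w)+\ell(r_J)$, so its descent set contains the disjoint sets $K$ and $\Des(w)$. Hence $w=1_W$ and $T=Z$.
\end{proof}

\subsection*{Root group data}

Let $(G,(U_\alpha)_{\alpha\in\Phi})$ be an RGD-system of type $(W,S)$. Let $\Delta=G/B_-$ be the negative half of its twin building, and identify $W$ with the standard apartment of $\Delta$. We use the following facts from \cite[Chapter~8]{AB08}.
\begin{enumerate}[label=(F\arabic*)]
\item If a minimal gallery from $1_W$ to $w$ crosses the roots $\alpha_1,\dots,\alpha_k$ in this order, then the product map $U_{\alpha_1}\times\dots\times U_{\alpha_k}\to U_w$ is bijective.
\item The $U_+$-orbit of a chamber $x\in\Delta$ contains exactly one element $\rho(x)$ of $W$. The stabilizer of $w\in W$ in $U_+$ is $U_w$.
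\item If $\ell(ws)>\ell(w)$, then $U_{w\alpha_s}$ fixes $ws$ and is simply transitive on the other chambers of $P_s(w)$.
\end{enumerate}
We say that $x$ \emph{lies over} $\rho(x)$. By (F3), every $s$-panel lies over a panel $\{w,ws\}$ of $W$, and exactly one of its chambers lies over the longer element $ws$. In particular, the stabilizer of $P_s(w)$ in $U_+$ is $U_{ws}$. We use the same letter for a residue of $W$ and for the residue of $\Delta$ of the same type containing it.

Let $R$ be a residue of $W$ of type $J=\{s,t\}$ with $3\leq m:=m_{st}<\infty$. Let $X_1,\dots,X_m$ be the root groups of the roots crossed by the gallery $(w_R,w_Rs,w_Rst,\dots,w_Rr_J)$. The gallery $(w_R,w_Rt,\dots,w_Rr_J)$ crosses the same roots in reverse order. We have $[X_i,X_j]\leq X_{i+1}\cdots X_{j-1}$ for $i<j$, and by Lemma~\ref{interval}
\[ U_{w_Rr_J}=U_{w_R}\rtimes X_1\cdots X_m. \]
The $X_i$ are the root groups of a Moufang polygon. From the classification of Tits and Weiss \cite[Chapters~16 and~17]{TW02} we need the following.
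\begin{enumerate}[label=(M\arabic*)]
\item We have $m\in\{3,4,6,8\}$, and each $X_i$ is nilpotent.
\item If $m=3$, then $[X_1,X_3]=X_2$.
\item If $m=6$, then, after interchanging $s$ and $t$ if necessary, $1\neq[u_2,u_6]\in X_4$ for all non-trivial $u_2\in X_2$ and $u_6\in X_6$.
\item If $m=8$, then $X_1\not\cong X_8$. In particular, $s$ and $t$ are not conjugate in $W$.
\item If $m=4$ and all $X_i=\gen{u_i}$ have order $2$, then $[u_1,u_4]=u_2u_3$, and all other pairs of the $u_i$ commute.
\end{enumerate}
The group $X_i\cdots X_j$ is the product of its normal subgroups $X_i\cdots X_{j-1}$ and $X_{i+1}\cdots X_j$. Hence $X_1\cdots X_m$ is nilpotent, by (M1), induction and Fitting's theorem.

\section{Amalgams acting on buildings of large type}\label{local}

In this section $G$ is any group acting by type-preserving automorphisms on a building of large type. We fix a non-empty set $D$ of chambers, any two of which are joined by a gallery in $D$. We let $\Res(D)$ be the set of residues of rank at most $2$ which meet $D$.

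\begin{definition}
A family $(H_T)_{T\in\Res(D)}$ of subgroups of $G$ is \emph{admissible} if the following hold:
\begin{enumerate}[label=(A\arabic*)]
\item $H_T$ stabilizes $T$, and $H_T\leq H_{T'}$ whenever $T\subseteq T'$.
\item Let $R\in\Res(D)$ have rank $2$ and let $T,T'\in\Res(D)$ be contained in $R$. If $hT=T'$ with $h\in H_R$, then $T=T'$ and $h\in H_T$.
\end{enumerate}
For $R\in\Res(D)$ of rank $2$ we let $L_R$ be the subgraph of $R$ formed by the edges in $H_R(R\cap D)$ and their vertices.
\end{definition}

\begin{definition}
A \emph{$k$-gap} of a subgraph $L$ of $R$ is a path $(P_0,x_1,P_1,\dots,x_k,P_k)$ in $R$ without backtracking, with $k\geq1$, whose ends $P_0$ and $P_k$ belong to $L$, while its edges and inner vertices do not. We often list only the edges.

Let $R,R'\in\Res(D)$ have types $\{s,t\}$ and $\{r,t\}$, where $r\neq s$ and $m_{rs}<\infty$, and suppose that $P=R\cap R'$ is a panel in $\Res(D)$. A gap $\gamma$ of $L_R$ is \emph{linked along $P$} to a gap $\gamma'$ of $L_{R'}$ if there is $x\in P$ such that some $H_R$-translate of $\gamma$ ends with $(x,P)$ and some $H_{R'}$-translate of $\gamma'$ begins with $(P,x)$.
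\end{definition}

\begin{proposition}\label{criterion}
Let $(H_T)_{T\in\Res(D)}$ be admissible, with direct limit $\widehat H$. Suppose that no $L_R$ has a $1$-gap and that $\widehat H\to G$ is not injective. Then there is a sequence of at least two gaps, each linked to the next, of lengths
\[ 2,3,\dots,3,2. \]
There may be no $3$-gaps in it, and each one that occurs lies in a residue whose type consists of two conjugate elements of $W$.
\end{proposition}
\begin{proof}
Each $H_T$ embeds in $G$ and hence in $\widehat H$. A \emph{cell} is a pair $(gH_T,T)$ with $g\in\widehat H$ and $T\in\Res(D)$; its type and rank are those of $T$. We order the cells by $(gH_T,T)\leq(gH_{T'},T')$ for $T\subseteq T'$, and we put $\phi(gH_T,T):=gT$. If $I\subseteq J$ and $|J|\leq2$, then a cell of type $I$ lies below exactly one cell of type $J$.

Let $Q=(gH_R,R)$ have rank $2$. By (A2), $\phi$ maps the cells strictly below $Q$ bijectively onto the edges and vertices of $L(Q):=gL_R$. We refer to these cells as \emph{lifts}. If $y,F\leq Q$ and $\phi(y)\subseteq\phi(F)$, then $y\leq F$. Indeed, the cell above $y$ of the same type as $F$ lies below $Q$ and has the same image as $F$.

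A \emph{chain} from $y$ to $y'$ is a sequence $Q_0,\dots,Q_n$ of cells of rank $2$ such that $y\leq Q_0$, $y'\leq Q_n$, and consecutive terms lie above a common cell of rank $0$. Any two cells of rank $0$ are joined by a chain, because $D$ is connected and the groups $H_R$ generate $\widehat H$.

A non-trivial element of the kernel lies in no $H_T$. So there are cells $y\neq y'$ of rank $0$ whose image is the same chamber $c$. For a chain from $y$ to $y'$ we write
\[ R_k:=\phi(Q_k),\qquad L_k:=L(Q_k),\qquad p_k:=\proj_{R_k}c,\qquad \ell_k:=\ell(c,p_k), \]
and we let $J_k$ be the type of $Q_k$. We choose the chain with $n$ minimal and, subject to this, with $\sum\ell_k$ minimal. Then $n\geq1$ and $J_k\neq J_{k+1}$. The residue $T_k:=R_k\cap R_{k+1}$ is a chamber or a panel, and it is the image of a cell $F_k$ below both $Q_k$ and $Q_{k+1}$. Consequently:
\begin{equation}\label{lift}
\text{$L_k$ and $L_{k+1}$ contain the same chambers of $T_k$, with the same lifts.}
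\end{equation}
There is at least one such chamber. We have $\ell_0=\ell_n=0$. Moreover $\ell_1>0$, since otherwise $c\in T_0$ and $y\leq Q_1$, so that $Q_0$ could be omitted. We put $x_k:=\proj_{T_k}c$. By the descents of a chamber $x$ we mean those of $\delta(c,x)$.

\smallskip
\emph{Step 1: We have $T_{k-1}\cap T_k=\emptyset$ for $0<k<n$.}
Suppose not. We claim that the intersection contains an edge of $L_k$. This is clear if $T_{k-1}=T_k$ or if one of them is a chamber. Otherwise they are the two vertices of an edge, which belongs to $L_k$ because there are no $1$-gaps. By \eqref{lift} we can now omit $Q_k$, a contradiction.

\smallskip
\emph{Step 2: Let $\{j,j'\}=\{k,k+1\}$, and suppose that $\ell_{j'}\leq\ell_j$ and $x_k\neq p_j$. Then $x_k$ has a descent in $J_k\setminus J_{k+1}$ and a descent in $J_{k+1}\setminus J_k$, it is adjacent to both $p_k$ and $p_{k+1}$, and $\ell_k=\ell_{k+1}$.}
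As $\ell(c,x_k)>\ell_j\geq\ell_{j'}$, the chamber $x_k$ has descents $s\in J_k$ and $r\in J_{k+1}$. By its definition it has none in $J_k\cap J_{k+1}$. By Lemma~\ref{descents}(a), the only descent of the projection of $c$ onto $P_s(x_k)$ is $r\notin J_k$. So this projection is $p_k$. The same argument applies to $p_{k+1}$.

\smallskip
\emph{Step 3: The first gap.}
Let $i$ be the least index for which $\ell_i$ is maximal. Then $0<i<n$. Step~2 gives $x_{i-1}=p_i$, and so $x_i\neq p_i$ by Step~1. By Step~2 again we can write $J_i=\{s,t\}$, where $p_i$ and $x_i$ lie in an $s$-panel $P$ and $x_i$ has descents $r$ and $s$. Step~1 shows that neither $T_{i-1}$ nor $T_i$ equals $P$. Hence $T_{i-1}\subseteq P_t(p_i)$ and $T_i\subseteq P_t(x_i)$, and both of these $t$-panels are vertices of $L_i$.

Assume that $P$ is a vertex of $L_i$. As there are no $1$-gaps, $p_i$ and $x_i$ are then edges of $L_i$. Let $Q$ be the cell of type $\{r,s\}$ above the lift of $P$. By \eqref{lift} we may replace $Q_i$ by $Q$ in the chain. The distance from $c$ to $\phi(Q)$ is $\ell_i+1-m_{rs}<\ell_i$, which contradicts our choice. Hence $(p_i,x_i)$ is a $2$-gap of $L_i$.

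\smallskip
\emph{Step 4: The remaining gaps.}
Suppose that $\ell_{k-1}$ is maximal, that $x_{k-1}\neq p_{k-1}$, and that $x_{k-1}$ is not an edge of $L_{k-1}$. This holds for $k=i+1$. Then $T_{k-1}$ is a panel, and $x_{k-1}$ is not an edge of $L_k$ by \eqref{lift}. By Step~2, $\ell_k$ is maximal, so $k<n$, and the second vertex $P$ of $x_{k-1}$ in $R_k$ contains $p_k$. As there are no $1$-gaps, $P$ is not in $L_k$. Let $P'$ be the other vertex of $p_k$.

If $P'$ belongs to $L_k$, then $(x_{k-1},p_k)$ is a $2$-gap and we stop. Suppose that it does not. Then $p_k\notin T_k$, so Step~2 shows that $x_k$ has two descents and lies in $P\cup P'$. In particular, $x_k$ is not an edge of $L_k$, and $T_k$ is a panel. There are two cases.
\begin{enumerate}[label=(\roman*)]
\item $x_k\in P$. Then $x_k\neq x_{k-1}$ by Step~1, so $(x_{k-1},x_k)$ is a $2$-gap and we stop.
\item $x_k\in P'$. Then $(x_{k-1},p_k,x_k)$ is a $3$-gap, and the two elements of $J_k$ are conjugate by Lemma~\ref{descents}(b). We repeat Step~4 with $k+1$ in place of $k$.
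\end{enumerate}
The process stops because $\ell_n=0$.

Of two consecutive gaps, the first ends with $(x_k,T_k)$ and the second begins with $(T_k,x_k)$. The two descents of $x_k$ generate a finite group. We can write $F_k=(gH_P,P)$, $Q_k=(gH_R,R)$ and $Q_{k+1}=(gH_{R'},R')$ with the same $g$. Translating by $g^{-1}$, we obtain gaps of $L_R$ and $L_{R'}$ which are linked along $P$.
\end{proof}

\section{RGD-systems of large type}\label{large}

\begin{convention}
In this section the RGD-system is of large type and $C\subseteq W\subseteq\Delta$ is a lower set. For $R\in\Res(C)$ of rank $2$, the graph $L_R$ has edge set $V_R(R\cap C)$.
\end{convention}

The graph $L_R$ is connected, since $R\cap C$ is connected and $V_R$ is generated by stabilizers of its edges.

Suppose that $R$ is spherical of type $J=\{s,t\}$ and contains a boundary panel. Then $R\cap C$ consists of $w_R$ and of the next $a$, respectively $b$, chambers on the two minimal galleries from $w_R$ to $w_Rr_J$. Here $m>a\geq b\geq0$, and we choose the notation so that the first gallery passes through $w_Rs$. We call $(a,b)$ the \emph{shape} of $R$. We have
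\begin{equation}\label{VR}
V_R=U_{w_R}\rtimes\gen{X_1,\dots,X_a,X_{m-b+1},\dots,X_m}.
\end{equation}

\begin{lemma}\label{closure}
Suppose that no residue of $\Delta$ is the octagon of ${}^2F_4(2)$, and let $Y\subseteq W$. Then $C:=\{w\in W\mid U_w\leq U_Y\}$ is closed, contains $Y$ and satisfies $U_C=U_Y$.
\end{lemma}
\begin{proof}
Let $P=\{w,wt\}$ be a boundary panel in a residue $R$ of rank $2$. We have to show that its stabilizer $V_R\cap U_{wt}$ equals $U_w$.

If $R$ is not spherical, then $V_R$ acts on the tree $L_R$, and the path $R\cap C$ is a fundamental domain with end vertex $P$. By \cite[I.4]{Se80} we have $V_R=(V_R\cap U_{wt})\star_{U_w}B$, where $B$ contains all $U_v$ with $v\in R\cap C$. Thus $B=V_R$, and the claim follows.

For shape $(a,0)$ the claim follows from (F1). Now let $b\geq1$. The groups $X_1$ and $X_m$ generate $X_1\cdots X_m$ unless the polygon belongs to $B_2(2)$, $G_2(2)$, $G_2(3)$ or ${}^2F_4(2)$; see \cite[Lemma~18 and Proposition~7]{Ab96} and \cite{AVM99}. Since $U_{wt}\not\leq V_R$, we are in one of the first three cases. Then $U_w$ has prime index in $U_{wt}$, and the claim follows again.
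\end{proof}

From now on $C$ is closed. Then $(V_T)_{T\in\Res(C)}$ is admissible. Indeed, distinct residues in $\Res(C)$ lie in distinct $U_+$-orbits by (F2). For a chamber of $C$, or a panel of $W$ contained in $C$, the group $V_T$ is the full stabilizer in $U_+$. For boundary panels, (A2) is the definition of closedness.

\begin{lemma}\label{gaps}
Let $\gamma$ be a $k$-gap of $L_R$ with $k\leq3$, where $R$ has type $\{s,t\}$. Then $R$ is spherical, $k\neq1$, and the following hold:
\begin{enumerate}[label=(\alph*)]
\item If $k=2$, then both ends of $\gamma$ lie over a boundary panel which is critical in $R$. If moreover an edge of $\gamma$ lies over an element of $C$, then $R$ has shape $(m-1,0)$.
\item If $k=3$ and $s,t$ are conjugate, then at least one end of $\gamma$ lies over a boundary panel which is critical in $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
A connected subgraph of a tree has no gaps, so $R$ is spherical. If a vertex of $L_R$ lies over a panel contained in $C$, then all edges at this vertex belong to $L_R$ by (F3). So both ends of $\gamma$ lie over boundary panels. Let $(a,b)$ be the shape of $R$ and put $w:=w_R$.

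\smallskip
\emph{Case $b=0$.} Let $v$ be the longest element of $R\cap C$, so that $V_R=U_v$ fixes the edge $v$. The boundary panels in $R$ are $P=\{w,wt\}$ and a panel $P'$ containing $v$. Only one vertex of $L_R$ lies over $P'$. In $L_R$ it has distance at most $a+1$ from each vertex over $P$, and two vertices over $P$ have distance at most $2a$. Since $R$ is bipartite of girth $2m\geq6$, two possibilities remain.
\begin{itemize}
\item Both ends of $\gamma$ lie over $P$. Then $k=2$ and $2+2a\geq2m$.
\item One end lies over $P$ and one over $P'$. Then $k\geq2m-a-1\geq m$, so $k=m=3$ and $a=2$.
\end{itemize}
In both cases $a=m-1$. Hence $X_{m-1}\leq V_R\cap U_{wts}$, and $P$ is critical.

\smallskip
\emph{Case $b\geq1$.} As $C$ is closed, $V_R$ does not contain all the $X_i$. By \eqref{VR} and (M2) this gives $a+b<m$ and $m\geq4$. The two boundary panels therefore divide the $2m$-cycle $R\cap W$ into an arc with $a+b+1\geq3$ edges, all in $C$, and an arc with at least $4$ edges.

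Suppose first that both ends of $\gamma$ lie over the same boundary panel $P=\{v,v'\}$, where $v\in C$. Then $k=2$, and both edges lie over the same element of $P$. These edges are distinct chambers of the middle panel, so they lie over the shorter element of its image. Since $v\neq w$, the chamber $v$ is the longer element of its second panel in $R\cap W$. So both edges lie over $v'\notin C$. After a translation by $V_R$, the gap runs from $P$ to $hP$ with $h\in V_R$, and its edges are $v'$ and $hv'$. Thus $h$ stabilizes the middle panel and moves $v'$. This shows that $P$ is critical.

Suppose now that the ends lie over different boundary panels. Then $k=3$ and $a=b=1$, and up to reversal $\gamma$ is the image of $(ws,w,wt)$ under some $u\in U_+$. Its ends belong to $L_R$ and its middle edge does not. Hence
\[ u\in V_RU_{wst}\cap V_RU_{wts}=V_RX_2\cap V_RX_{m-1}\qquad\text{and}\qquad u\notin V_R. \]
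It follows that $V_R$ contains a product $u_2u_{m-1}$ with $1\neq u_2\in X_2$ and $1\neq u_{m-1}\in X_{m-1}$. If $s$ and $t$ are conjugate, then $m\in\{4,6\}$ by (M1) and (M4).

For $m=4$ the product lies in $U_{wsts}\setminus U_{ws}$, so $\{ws,wst\}$ is critical. For $m=6$ we may use the numbering of (M3), because $a=b$. Let $1\neq u_6\in X_6\leq V_R$. As $u_5$ and $u_6$ commute, $V_R$ contains
\[ (u_2u_5)u_6(u_2u_5)^{-1}u_6^{-1}=u_2u_6u_2^{-1}u_6^{-1}\in X_4\setminus\{1\}\subseteq U_{wtst}\setminus U_{wt}. \]
So $\{wt,wts\}$ is critical.
\end{proof}

\begin{theorem}\label{sufficient}
If $C$ has no singular panel, then $G_C\to G$ is injective.
\end{theorem}
\begin{proof}
Assume that the map is not injective. By Lemma~\ref{gaps} there are no $1$-gaps. So Proposition~\ref{criterion} yields gaps $\gamma_0,\dots,\gamma_n$ in residues $R_0,\dots,R_n\in\Res(C)$, where $\gamma_{j-1}$ is linked to $\gamma_j$ along a panel $P_j$. For $0<j<n$ the two ends of $\gamma_j$ lie over $P_j$ and $P_{j+1}$.

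By Lemma~\ref{gaps}(a), $P_1$ is critical in $R_0$. Let $j\leq n$ be maximal such that $P_j$ is critical in $R_{j-1}$. Then $P_j$ is also critical in $R_j$. For $j=n$ this follows from Lemma~\ref{gaps}(a), and for $j<n$ from Lemma~\ref{gaps}(b) and the maximality of $j$. Linking includes the condition $m_{rs}<\infty$, so $P_j$ is singular.
\end{proof}

\begin{theorem}\label{necessary}
If $C$ has a singular panel, then $G_C\to G$ is not injective.
\end{theorem}
\begin{proof}
Let $\{w,v\}$, with $v=wt\notin C$, be critical in $R=w\gen{s,t}$ and in $R'=w\gen{r,t}$, where $m_{rs}<\infty$. Since $C$ is closed, there is $z\in V_R\cap U_{vs}$ with $z\notin U_v$. Hence $\ell(vs)>\ell(v)$. Moreover $(v,zv)$ is a gap of $L_R$, so $R$ is spherical. The same holds for $r$ and $R'$. In particular, $v$ is the shortest element of $v\gen{r,s}$, and no chamber of $Z:=R_{\{r,s\}}(v)$ lies over $C$. Put
\[ A:=V_R\cap U_{w\alpha_t}U_{v\alpha_s},\qquad A':=V_{R'}\cap U_{w\alpha_t}U_{v\alpha_r}. \]
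The group $U_{w\alpha_t}$ commutes with $U_{v\alpha_s}$ and with $U_{v\alpha_r}$, as the roots are consecutive in $R$, respectively $R'$. So $A$ and $A'$ are groups, and they lie in the nilpotent group $U_{w\alpha_t}\gen{U_{v\alpha_s},U_{v\alpha_r}}$.

We have $A\neq1$, because $U_{vs}=U_wU_{w\alpha_t}U_{v\alpha_s}$ and $U_w\leq V_R$. Moreover $A\cap U_v=A\cap U_w=1$. Thus each non-trivial element of $A$ moves $v$ to an $s$-adjacent chamber. The same holds for $A'$ and $r$. The free product $A\star A'$ is not nilpotent, so it suffices to show that $A\star A'\to G_C$ is injective.

We now allow repetitions in galleries. Let $T$ be either a panel of $\Delta$ or a residue of rank $2$ with $\rho(T)\cap C\neq\emptyset$. An \emph{elementary homotopy} replaces a subgallery contained in such a $T$ by another gallery in $T$ with the same ends. The resulting equivalence relation is $U_+$-invariant. Hence the pairs $(u,[\sigma])$, where $u\in U_+$ and $[\sigma]$ is a class of galleries from $1_W$ to $u1_W$, form a group $\widetilde U$ with product
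\[ (u,[\sigma])(u',[\sigma']):=(uu',[\sigma\cdot u\sigma']). \]

For $x\in C$ let $\sigma_x$ be a minimal gallery from $1_W$ to $x$. All choices lie in $C$ and are related by braid moves, so they are homotopic. For $T\in\Res(C)$ and $h\in V_T$, choose $x\in T\cap C$ and a gallery $\tau$ in $T$ from $x$ to $hx$, and put
\[ \lambda_T(h):=(h,[\sigma_x\cdot\tau\cdot(h\sigma_x)^{-1}]). \]
This does not depend on $\tau$. It does not depend on $x$ either, because we can take $\sigma_x$ to be $\sigma_{w_T}$ followed by a gallery in $T$. The maps $\lambda_T$ are therefore homomorphisms compatible with the inclusions. They define a homomorphism $\lambda\colon G_C\to\widetilde U$.

Let $\eta$ be $\sigma_w$ followed by $(w,v)$. For $z\in A\cup A'$ the choice $\tau=(w,v,zv,zw)$ gives $\lambda(z)=(z,[\eta\cdot(v,zv)\cdot(z\eta)^{-1}])$. Assume that $z_1\cdots z_n=1$ in $G_C$, where $n\geq1$ and the $z_i\neq1$ lie alternately in $A$ and $A'$. Applying $\lambda$, we see that the gallery
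\[ \sigma=(v,\ z_1v,\ z_1z_2v,\ \dots,\ z_1\cdots z_nv) \]
in $Z$ is closed and null-homotopic.

Now apply $\proj_Z$ to a null-homotopy. None of its elementary homotopies has $T=Z$. So by Lemma~\ref{projection} we can contract $\sigma$ inside $Z$ using only elementary homotopies within panels. Therefore the loop in the graph $Z$ which joins the midpoints of the successive edges of $\sigma$ is null-homotopic. But consecutive chambers of $\sigma$ are distinct and the types alternate between $r$ and $s$. So this loop has positive length and does not backtrack, a contradiction.
\end{proof}

\section{RGD-systems of type $(4,4,4)$ over $\FF_2$}\label{444}

\begin{convention}
In this section $S=\{r,s,t\}$, all three labels are $4$, and each $U_\alpha=\gen{u_\alpha}$ has order $2$. We write $u_s:=u_{\alpha_s}$. Statements involving $r,s,t$ are meant for every permutation of these letters.
\end{convention}

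By (M5), the group $\gen{u_1,u_4}$ is dihedral of order $8$. It contains $u_2u_3$, but neither $u_2$ nor $u_3$. So by \eqref{VR} a lower set is closed if and only if all shapes are $(a,0)$ or $(1,1)$. Equivalently, $w_Rst,w_Rt\in C$ implies $R\subseteq C$ for every residue $R$ of $W$ of type $\{s,t\}$. Thus each $Y\subseteq W$ lies in a smallest closed set $C$, which does not depend on the RGD-system. We have $U_C=U_Y$ by Lemma~\ref{closure}.

Let $C$ be closed. By \eqref{VR}, a boundary panel $P=\{w,wt\}$ is critical in $R=w\gen{s,t}$ in exactly two cases:
\begin{enumerate}[label=(\Roman*)]
\item $w_R=w$ and $R\cap C=\{w,ws,wst,wsts\}$. We put $z_{P,s}:=u_{wt\alpha_s}$.
\item $w_R=ws$ and $R\cap C=\{w,ws,wst\}$. We put $z_{P,s}:=u_{w\alpha_t}u_{wt\alpha_s}$.
\end{enumerate}
In both cases $z_{P,s}$ is an involution, and $V_R\cap U_{wts}=U_w\gen{z_{P,s}}$ contains $U_w$ with index $2$.

A singular panel is of kind (I) in both of its residues if and only if $w$ has no descents, that is, $w=1_W$. In this case we also put
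\[ z_s^*:=u_tu_su_t\in U_{sts}=V_{\gen{s,t}},\qquad z_r^*:=u_tu_ru_t\in U_{rtr}=V_{\gen{r,t}}. \]
We regard all these involutions as elements of $G_C$ via the corresponding groups $V_R$.

\begin{theorem}\label{kernel}
Let $C$ be closed. The kernel of $G_C\to G$ is the normal closure of the following elements:
\begin{enumerate}[label=(\alph*)]
\item $(z_{P,r}z_{P,s})^4$ for each singular panel $P=\{w,wt\}$;
\item $(z_r^*z_s^*)^4$, if $\{1_W,t\}$ is singular.
\end{enumerate}
\end{theorem}
\begin{proof}
We enlarge $C$ to a set $D\subseteq\Delta$ and apply Proposition~\ref{criterion} to $D$.

\smallskip
\emph{Step 1: The set $D$.}
For each singular panel $P=\{w,wt\}$ we add the chamber $e=wt$, and we attach to it the involutions $z_r:=z_{P,r}$ and $z_s:=z_{P,s}$. If $w=1_W$, we also add the third chamber $e=e^*:=u_t1_W$ of $P$, with $z_r:=z_r^*$ and $z_s:=z_s^*$. This happens for at most one panel, since it requires $r,s\in C$.

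For an added chamber $e$ put $Z_e:=R_{\{r,s\}}(e)$. We claim that $Z_e\cap D=\{e\}$. The residue $Z_{e^*}$ lies over $\gen{r,s}$ and does not contain $1_W$, so it does not meet $W$. If $e=wt$, then $t$ is the only descent of $e$, so $Z_e$ does not meet $C$. Any other added chamber in $Z_e\cap W$ would have its unique descent in $\{r,s\}$. Its neighbour in $C$ would then lie in $Z_e$, which is impossible.

Thus $\Res(D)$ consists of $\Res(C)$ and of the \emph{new} residues $\{e\}$, $P_r(e)$, $P_s(e)$ and $Z_e$. A residue $R\in\Res(C)$ of rank $2$ contains only those added chambers which come from panels critical in $R$.

\smallskip
\emph{Step 2: An admissible family.}
We put $H_T:=V_T$ for $T\in\Res(C)$, and
\[ H_{\{e\}}:=U_w,\quad H_{P_r(e)}:=U_w\gen{z_r},\quad H_{P_s(e)}:=U_w\gen{z_s},\quad H_{Z_e}:=U_w\gen{z_r,z_s}. \]
The elements $z_r$ and $z_s$ normalize $U_w$, and (A1) holds. In $G$ we have $(z_rz_s)^4=1$. For $e=e^*$ this is a conjugate of the relation $(u_ru_s)^4=1$. For $e=wt$ it holds because $(u_{e\alpha_r}u_{e\alpha_s})^4=1$ and $u_{w\alpha_t}$ commutes with $u_{e\alpha_r}$ and $u_{e\alpha_s}$.

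The involutions $z_r$ and $z_s$ move $e$ within $P_r(e)$ and $P_s(e)$ respectively. So the orbit of $e$ is a closed path of length $8$ without backtracking. Since $Z_e$ has girth $8$, the graph $L_{Z_e}$ is an $8$-cycle and has no gap of length at most $3$. The group $\gen{z_r,z_s}$ is simply transitive on its edges, which gives (A2) for $Z_e$.

Now let $R\in\Res(C)$ have type $\{s,t\}$ and contain $e$. The stabilizers of $e$ and $P_s(e)$ in $V_R$ are $U_w$ and $U_w\gen{z_s}$. Distinct residues meeting $W$ lie in distinct $U_+$-orbits. For $e=e^*$, the residues $\{e^*\}$ and $P_s(e^*)$ are not $V_R$-translates of $\{1_W\}$ and $P_s(1_W)$, because $u_t\notin U_{sts}=V_RU_s$. Hence the family is admissible.

Comparing orders, we see that $H_{Z_e}$ is the quotient of $H_{P_r(e)}\star_{U_w}H_{P_s(e)}$ by the relation $(z_rz_s)^4=1$. So the direct limit $\widehat H$ is the quotient of $G_C$ by the normal closure in the statement. It remains to show that $\widehat H\to G$ is injective.

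\smallskip
\emph{Step 3: Gaps.}
For $R\in\Res(C)$ of rank $2$ let $L_R\subseteq L_R^+$ be the graphs defined by $C$ and by $D$. The vertices of $L_R^+$ outside $L_R$ are $V_R$-translates of new panels. We claim that a gap of $L_R^+$ of length at most $2$ which begins at a new panel $P_s(e)$ has length $2$ and does not end over a boundary panel. Since $e$ and $z_se$ are edges of $L_R^+$, its first edge is the third chamber of $P_s(e)$.
\begin{itemize}
\item Let $e=wt$. The first edge is $es$, and the next vertex lies over $\{es,est\}$. In both cases (I) and (II) this panel is disjoint from $\rho(R\cap D)$, so the vertex is not in $L_R^+$. The end lies over $\{e,es\}$ or $\{est,ests\}$, and neither meets $C$.
\item Let $e=e^*$. The first edge lies over $s$, and the next vertex lies over $\{s,st\}\subseteq C$. This vertex is not in $L_R^+$, as otherwise all edges at it would be in $L_R$. The end lies over $\{1_W,s\}$ or $\{st,sts\}$, and both are contained in $C$.
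\end{itemize}
This proves the claim. A gap of $L_R^+$ with both ends in $L_R$ is a gap of $L_R$. With Lemma~\ref{gaps} it follows that $L_R^+$ has no $1$-gap.

\smallskip
\emph{Step 4: Conclusion.}
Assume that $\widehat H\to G$ is not injective. No two elements of $S$ are conjugate, so Proposition~\ref{criterion} yields two $2$-gaps linked along a panel $P$. After translating them, we may assume that they share the edge $x\in P$. They lie in the two residues $R,R'$ of rank $2$ containing $P$, and by Step~2 neither of these is a $Z_e$. So $P\in\Res(C)$. As $x$ is not an edge of $L_R$, the panel $P$ is a boundary panel $\{w,wt\}$.

By Step~3, both gaps are gaps of $L_R$ and $L_{R'}$. So $P$ is singular by Lemma~\ref{gaps}(a). Hence $wt\in D$, and $x\notin D$ lies over $w\in C$. By Lemma~\ref{gaps}(a) again, $P$ is of kind (I) in both residues. Then $w=1_W$, and all three chambers of $P$ belong to $D$. This contradicts $x\notin D$.
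\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
If $r\preceq v$ or $st\preceq v$, then $u_ru_t$, respectively $u_{s\alpha_t}u_t$, has infinite order in the tree product and finite order in $G$. The same applies to $w$. So we may assume that $r,st\not\preceq v$ and $r,ts\not\preceq w$. Then $t\not\preceq v$, since otherwise $stst\preceq v$. Likewise $s\not\preceq w$. Hence $1_W$ is the only common prefix of $v$ and $w$.

Let $C$ be the set of prefixes of $v$ or $w$, and let $T\in\Res(C)$. If $T$ contains non-trivial prefixes of both, then $w_T=1_W$, so $T=\gen{s,t}$ and $T\cap C=\{1_W,s,t\}$. Otherwise $T\cap C$ consists of prefixes of one of them, say $v$. It then has the $\preceq$-greatest element $\proj_Tv$, and $V_T=U_{\proj_Tv}$. Hence $C$ is closed, $\gen{s,t}$ is the only residue of shape $(1,1)$, and $G_C$ is the tree product in question.

A singular panel contains $1_W$ or is of kind (II) in one of its residues. So the only candidates are $\{1_W,r\}$, $\{s,st\}$ and $\{t,ts\}$. By (I), the first is singular if and only if $srs\preceq v$ and $trt\preceq w$. The second is singular if and only if $srtr\preceq v$, and the third if and only if $trsr\preceq w$. Now apply Theorem~\ref{A}.
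\end{proof}

\section{Commutator blueprints}\label{blueprints}

\begin{convention}
In this section $(W,S)$ need not be of large type. As in \cite[Section~3]{Bi24}, we assume that $m_{st}\in\{2,3,4,6,\infty\}$ for $s\neq t$ and that the edges labelled $6$ are directed.
\end{convention}

We recall the definitions from \cite{Bi24}. Suppose that a subset $M^\sigma_{\alpha,\beta}\subseteq(\alpha,\beta)$ is given for each minimal gallery $\sigma$ starting at $1_W$ and all roots $\alpha,\beta$ crossed by $\sigma$ in this order. Let $U_w$ now denote the group with generators $u_\alpha$, $\alpha\in\Phi(w)$, and relations
\[ u_\alpha^2=1,\qquad [u_\alpha,u_\beta]=\prod_{\gamma\in M^\sigma_{\alpha,\beta}}u_\gamma. \]
Here $\sigma$ runs over the minimal galleries from $1_W$ to $w$, and the product is ordered along $\sigma$. The family is a \emph{commutator blueprint} if the following hold:
\begin{enumerate}[label=(CB\arabic*)]
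\item $M^\sigma_{\alpha,\beta}$ does not change if $\sigma$ is replaced by an initial segment crossing $\alpha$ and $\beta$.
\item For spherical $K\subseteq S$ with $|K|=2$, the sets prescribe in $U_{r_K}$ the Chevalley commutator relations of type $K$ over $\FF_2$.
\item $|U_w|=2^{\ell(w)}$ for all $w\in W$.
\end{enumerate}
Let $\sigma$ end at $w$ and let $\ell(sw)>\ell(w)$. Denote by $s\sigma$ the gallery starting at $1_W$ whose type is $s$ followed by the type of $\sigma$. The blueprint is \emph{Weyl-invariant} if $M^{s\sigma}_{s\alpha,s\beta}=sM^\sigma_{\alpha,\beta}$ always holds. It is \emph{faithful} if all maps $U_w\to\lim U_w$ are injective. By the main theorem of \cite{Bi24}, a blueprint comes from an RGD-system over $\FF_2$ if and only if it is Weyl-invariant and faithful. So Theorem~\ref{D} reduces to the following statement.

\begin{theorem}\label{faithful}
Every Weyl-invariant commutator blueprint is faithful.
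\end{theorem}
\begin{proof}
By the relations and (CB3), each element of $U_w$ is in a unique way an ordered product of generators along a given minimal gallery. Let $\ell(wv)=\ell(w)+\ell(v)$. By (CB1) and Weyl-invariance we have homomorphisms
\begin{equation}\label{shift}
U_w\to U_{wv},\ u_\alpha\mapsto u_\alpha,\qquad\text{and}\qquad U_v\to U_{wv},\ u_\alpha\mapsto u_{w\alpha}.
\end{equation}
They are injective, their images intersect trivially, and $U_{wv}$ is the product of the images.

\smallskip
\emph{Step 1: The groups $U_{r_J}$.}
Let $J\subseteq S$ be spherical. Then $\gen{J}$ is a Weyl group. Let $N_J$ be the group generated by the positive root groups of a corresponding Chevalley group over $\FF_2$. It has order $2^{\ell(r_J)}$, and it is presented by the relations $u_\alpha^2=1$ and the Chevalley commutator relations.

Any two distinct positive roots of $\gen{J}$ lie in $w\Phi(r_K)$, for some $K\subseteq J$ with $|K|=2$ and some $w\in\gen{J}$ which is shortest in $w\gen{K}$. Their Chevalley relation is obtained from a relation of type $K$ by the substitution $u_\gamma\mapsto u_{w\gamma}$. By (CB2) and \eqref{shift} it holds in $U_{r_J}$. So $U_{r_J}$ is a quotient of $N_J$, and $U_{r_J}=N_J$ by (CB3).

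\smallskip
\emph{Step 2: A complex of groups.}
Let $\mathcal{P}$ be the poset of spherical residues of $W$. For $T\in\mathcal{P}$ of type $J$ put $H_T:=U_{w_Tr_J}$. With the natural inclusions these groups form a simple complex of groups over $\mathcal{P}$, whose direct limit is $\lim U_w$.

By Lemma~\ref{interval}, $U_{w_T}$ is normal in $H_T$. By \eqref{shift} and Step~1 the quotient is $N_J$, and $U_{w_Tv}$ is the preimage of $U_v$ for every $v\in\gen{J}$. Consider the poset
\[ \mathcal{B}_T:=\{(hH_{T'},T')\mid h\in H_T,\ T'\subsetneq T\}, \]
ordered like the cells in Section~\ref{local}. Applying (F2) and (F3) to the Chevalley group, we see that $\mathcal{B}_T$ is the poset of proper residues of its spherical building.

\smallskip
\emph{Step 3: Curvature.}
The geometric realization $|\mathcal{P}|$ is the Davis complex of $(W,S)$. By Moussong's theorem its natural piecewise Euclidean metric is CAT(0) \cite[Theorem~12.3.3]{Da08}. The link of the vertex $T$ is the spherical join of two complexes. One is the Coxeter complex of $\gen{J}$ with its round metric, which corresponds to the residues $T'\subsetneq T$. The other is a CAT(1) complex $\Lambda_T$, which corresponds to the residues $T'\supsetneq T$.

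The link of $T$ in the local development of our complex of groups is therefore the spherical join of $|\mathcal{B}_T|$ and $\Lambda_T$, where the spherical building $|\mathcal{B}_T|$ carries its standard metric. Spherical buildings are CAT(1), and so are spherical joins of CAT(1) spaces \cite[II.10A.4 and II.3.15]{BH99}. Hence the complex of groups is non-positively curved.

The local groups of a non-positively curved simple complex of groups over a simply connected complex embed in its direct limit \cite[II.12.28 and III.$\mathcal{C}$.4.17]{BH99}. Thus every $U_w=H_{\{w\}}$ embeds in $\lim U_w$.
\end{proof}

\end{document}
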